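# Exact Dispersion Law and Classification of Nonlinear Traveling Waves in Binary Mixture Convection with Through-Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady traveling waves in a binary mixture with a lateral through-flow are studied analytically, starting from the complete two-dimensional Oberbeck–Boussinesq equations with rigid, impermeable plates. An exact nonlinear dispersion law is proved in the limit of small separation ratio and Lewis number. It shows that upstream waves reverse continuously into false downstream waves. Above a critical Prandtl number $Pr_*\approx0.2$ these waves obey a sharp amplitude bound, and a band of forbidden phase velocities separates them from true downstream waves. Below $Pr_*$ the selection is inverted, and the false downstream waves survive at large amplitude. Stable waves of this type are shown to exist without an inlet or outlet.

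---

A binary mixture with negative Soret coupling starts to convect in the form of traveling rolls [1]. A lateral through-flow makes the two directions of travel inequivalent. Which wave survives at finite amplitude, and what becomes of the other one, is a basic problem of pattern formation with broken parity.

The linear theory of upstream (UTW) and downstream (DTW) traveling waves is given in Ref. [2]. Their nonlinear branches were computed for ethanol–water mixtures in Ref. [3]. Li, Ogawa, Harada and Tribelsky [4] simulated an open channel of aspect ratio 12 for one mixture and one flow rate. They found that growing UTW reverse smoothly but keep their phase shift between concentration and velocity. These *false downstream traveling waves* (FDTW) turn into DTW by a jump. Whether the upstream family persists only because of the finite channel size was left open. Later studies treat fronts and three-dimensional linear modes numerically [5].

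The analytical results on strongly nonlinear waves known to us concern layers without through-flow. The closest is the expansion about the pure fluid by Bensimon, Pumir and Shraiman [6], where the concentration is found numerically or by boundary layer theory. The roles of open and closed streamlines, and scaling relations between amplitude and frequency, were identified in simulations and Galerkin models [7]. These works do not answer the question "What separates FDTW from DTW, and which of them remains at large amplitude?"

The present Letter answers it for steady waves at weak Soret coupling and weak solute diffusion. We combine the expansion of Ref. [6] with averaging over streamlines [8], and justify both steps without truncating the concentration field. In the usual thermal units the equations for the velocity $\mathbf V$, temperature $T=-z+\theta$ and concentration $|\psi|S$ read

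$$
\begin{aligned}
&Pr^{-1}(\partial_t+\mathbf V\cdot\nabla)\mathbf V=-\nabla p+\nabla^2\mathbf V+R\,(T+|\psi|S)\,\mathbf e_z,\qquad \nabla\cdot\mathbf V=0,\\
&(\partial_t+\mathbf V\cdot\nabla)T=\nabla^2T,\qquad(\partial_t+\mathbf V\cdot\nabla)S=L\nabla^2(S+T).
\end{aligned}\tag{1}
$$

Here $\psi<0$ is the separation ratio, and $R$, $Pr$ and $L$ are the Rayleigh, Prandtl and Lewis numbers. The plates $z=\pm1/2$ are rigid, isothermal and impermeable, $\partial_z(S+T)=0$. The channel is periodic in $x$ with aspect ratio $\Gamma$. Angular brackets denote the volume average, and $\langle S\rangle=0$. The through-flow has the fixed flux $\bar U=Pr\,Re$ and the profile $\bar Uf(z)$, where $f=3/2-6z^2$. A *wave* is a solution that is stationary in a frame moving with some phase velocity $c$.

The neutral mode of the pure fluid at rest has vertical velocity $w_0=W\sin kx$ and temperature $\theta_0=\Theta\sin kx$, where

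$$
(k^2-\partial_z^2)^2W=R_0k^2\Theta,\qquad(k^2-\partial_z^2)\Theta=W,\tag{2}
$$

and $W=W'=\Theta=0$ at the plates. We use the classical facts [9] that the lowest eigenvalue $R_0(k)$ is simple, that $W$ is even and positive, and that $R_0$ has its minimum $1707.8$ at $k_c=3.116$. Let $k$ be the multiple of $2\pi/\Gamma$ minimizing $R_0$. We assume that it is unique and sufficiently close to $k_c$, which allows arbitrarily long channels. Put $\epsilon=R/R_0-1$, normalize $\int W^2dz=2$, and define

$$
c_0^2=\frac{2PrR_0|\psi|}{M},\qquad v=b\bar U,\qquad b=1+\frac{Pr\,I_1+I_0}{M},\tag{3}
$$

where

$$
\begin{gathered}
M=\int(PrR_0k^2\Theta^2+W'^2+k^2W^2)\,dz,\qquad I_1=R_0k^2\int(f-1)\Theta^2dz,\\
I_0=\int\left[(f-1)(W'^2+k^2W^2)-6W^2\right]dz.
\end{gathered}
$$

To leading order $c_0$ is the speed of the linear waves without through-flow, and $v$ is the drift velocity of pure fluid rolls [10]. It is proved in note [11] that $0<b<3/2$, and that $b-1$ has the sign of $Pr-Pr_*$, where $Pr_*=-I_0/I_1$ lies strictly between 0 and 0.6. The approximations $W\propto(1-4z^2)^2$, $\Theta\propto\cos\pi z$ give $Pr_*\approx0.2$. All numbers quoted below as approximate are estimated in this way and play no role in the proofs.

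Let $A$ be the amplitude of the neutral mode in a wave. To leading order it is the rms vertical velocity. We fix $Pr$ and $\Gamma$ and consider sequences of waves with a velocity scale $\delta$ such that

$$
\delta\to0,\qquad \epsilon\to0,\qquad L/\delta\to0,
$$

while $A/\delta$, $\bar U/\delta$ and $c_0/\delta$ have finite limits, the first of them positive. It will be seen that $c/\delta$ is bounded, so it may be taken to converge too. These limits are again denoted by $A$, $\bar U$, $c_0$, $c$. The main case is $\delta=|\psi|^{1/2}$. The ratios of the four velocities are not assumed small, so the concentration field is strongly nonlinear.

The limiting stream function in the frame of the wave is

$$
\Psi=P(z)+\frac AkW(z)\cos kx,\qquad P=\left(\tfrac32\bar U-c\right)z-2\bar Uz^3,\tag{4}
$$

with $\mathbf V=(\Psi_z,-\Psi_x)$. A streamline is called *open* if it runs around the channel. Define

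$$
J(A,c,\bar U)=\int dh\sum(\pm\kappa),\qquad\kappa=\frac{\oint w^2dt}{\oint|\mathbf V|^2dt}.\tag{5}
$$

The sum is over the open streamlines with $\Psi=h$, with plus for those running downstream and minus for those running upstream. The time integrals follow a fluid particle, so $\kappa\in(0,1)$ is the vertical share of its kinetic energy. Our results are as follows. In (ii)–(v) we assume $\bar U>0$, and in (iii)–(v) also $c_0>0$.

(i) *Every limiting wave obeys the dispersion law*

$$
D(A,c)\equiv c-v+c_0^2J/A^2=0.\tag{6}
$$

*Conversely, let a curvilinear quadrilateral in the half-plane $A>0$ have $D<0$ on one side and $D>0$ on the opposite side. Then, close enough to the limit, a connected branch of exact waves of Eqs. (1) joins the other two sides.*

(ii) *In the midplane the concentration wave is shifted by exactly a quarter wavelength relative to $w$. The shift is upstream if $c<c_*$ and downstream if $c>c_*$, where*

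$$
c_*(A)=\max_{0<z\le1/2}\left[\tfrac32\bar U-2\bar Uz^2-\frac{AW(z)}{kz}\right].\tag{7}
$$

The function $c_*$ decreases from $3\bar U/2$ to $\bar U$ as $A$ grows. Thus, by the phase shift criterion of Ref. [4], UTW have $c\le0$, FDTW have $0<c<c_*$, and DTW have $c>c_*$. The dividing velocity is $c_*$ rather than the drift velocity.

(iii) *No wave has $c_*\le c\le v$. Every wave with $c<v$ satisfies*

$$
A^2<c_0^2\,\frac{c_*-c}{v-c}.\tag{8}
$$

*For $Pr>Pr_*$ define $A_\dagger$ by $c_*(A_\dagger)=v$. Then a continuous transition from FDTW to DTW is impossible at $A\ge A_\dagger$, and all UTW and FDTW have $A<\max(c_0,A_\dagger)$. The constant $c_0$ is sharp as $\bar U/c_0\to0$.* At $Pr=10$ one has $A_\dagger\approx0.06\,\bar U$.

(iv) *Waves exist at every $A$. For $Pr\ne Pr_*$ and $A\to\infty$ all of them satisfy*

$$
c-v=(b-1)\,\bar U\,\frac{c_0^2}{A^2}\,[1+o(1)].\tag{9}
$$

*They are DTW if $Pr>Pr_*$ and FDTW if $Pr<Pr_*$.*

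(v) *Suppose that a linear wave with $c<0$ exists, which is the case when*

$$
b\bar U^2<c_0^2\langle w_0^2/f\rangle.\tag{10}
$$

*Then a connected branch starts arbitrarily close to it, passes through $c=0$ and continues as FDTW. If $Pr<Pr_*$ and $\bar U/c_0$ is small, such a branch reaches any prescribed amplitude.*

We begin with the reduction of Eqs. (1), for which the velocities are left unscaled. Write $\mathbf V=(\bar Uf-c)\mathbf e_x+\mathbf u$ and $X=(\mathbf u,\theta)$, where $\mathbf u=(u,w)$. Let $H$ be the space of such pairs that vanish at the plates and have solenoidal $\mathbf u$ with zero flux. The $H^1$ norm is denoted by $\|\cdot\|$, and $K$ stands for constants depending only on $Pr$ and $\Gamma$. Introduce

$$
\begin{aligned}
(X,Y)&=\langle\mathbf u\cdot\mathbf u_Y\rangle/(PrR_0)+\langle\theta\theta_Y\rangle,\\
Q(X,Y)&=\langle\nabla\mathbf u:\nabla\mathbf u_Y\rangle/R_0+\langle\nabla\theta\cdot\nabla\theta_Y\rangle-\langle\theta w_Y+w\theta_Y\rangle,\\
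B(X,Y)&=(f\partial_xX,Y)+\langle wf'u_Y\rangle/(PrR_0),\\
N(X,X',Y)&=(\mathbf u\cdot\nabla X',Y)=-N(X,Y,X').
\end{aligned}
$$

A wave is a solution, for all $Y\in H$ and $\chi\in H^1$, of

$$
Q(X,Y)=\mathcal R(Y)\equiv c(\partial_xX,Y)-\bar UB(X,Y)-N(X,X,Y)+\langle[\epsilon\theta+(1+\epsilon)|\psi|S]w_Y\rangle,\tag{11}
$$

$$
\langle\chi\,\mathbf V\cdot\nabla S\rangle+L\langle\nabla(S+T)\cdot\nabla\chi\rangle=0.\tag{12}
$$

By the Lax–Milgram lemma, Eq. (12) determines $S$ uniquely and continuously from $X$ and $c$. The choice $\chi=S$ gives $\langle|\nabla S|^2\rangle\le\langle|\nabla T|^2\rangle$. This bound does not contain $L$, which makes the reduction uniform in the Lewis number.

Let $X_0$ be the neutral mode and $X_1=\partial_xX_0$. By the variational principle for $R_0$, the form $Q$ is nonnegative with kernel spanned by $X_0$ and $X_1$. It is therefore coercive on their complement $H_\perp$, taken with respect to $(\cdot,\cdot)$. After a translation, $X=AX_0+Z$ with $Z\in H_\perp$. Integration by parts gives

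$$
\begin{gathered}
(\partial_xX,X_0)=(\partial_xX,Z)=0,\qquad(\partial_xX,X_1)=A(X_1,X_1),\\
B(X_0,X_0)=0,\qquad B(X_0,X_1)=b(X_1,X_1),\qquad|\psi|=c_0^2(X_1,X_1).
\end{gathered}
$$

Every wave near the threshold is small. Indeed, $Y=X$ gives $\|Z\|^2\le K(\bar U+|\epsilon|+|\psi|)\|X\|^2+K|\psi|\|X\|$. If $\|X\|$ stayed away from zero, this would imply $\|Z\|=o(A)$. Now take $Y=(0,\chi(z))$ with $\chi'=W\Theta-\int W\Theta\,dz$. Equation (11) becomes $o(A)=A^2[\frac12\int\chi'^2dz+o(1)]$, so $A\to0$, a contradiction.

Since $\bar U$ and $c_0$ are $O(A)$, the choice $Y=Z$ gives $\|Z\|=O(A^2+|\epsilon|A)$. Then $Y=X_0$ gives $\epsilon=O(A)$, and hence $\epsilon A\langle\theta_0w_0\rangle=-|\psi|\langle Sw_0\rangle+O(A^3)$. Equation (12) with $\chi=z$ shows that $\langle Sw\rangle=O(L)$. Consequently

$$
\|Z\|=O(A^2),\qquad\epsilon=O(A^2+|\psi|L/A^2).\tag{13}
$$

Next take $Y=X_1$. Both $N(X_0,X_0,X_1)$ and $\langle\theta_0\partial_xw_0\rangle$ vanish on averaging over $x$, so

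$$
c-v-\frac{c_0^2}{A}\langle w_0\partial_xS\rangle=O(A^2).\tag{14}
$$

The remainder can be improved by symmetry. Under the reflection $x\to\pi/k-x$, $u\to-u$, the forms $Q$ and $N$ are invariant, $X_0$ is even and $X_1$ is odd. Testing Eq. (11) with the odd part $Z_o$ of $Z$ gives $\|Z_o\|=O(\bar UA+|c|A^2+|\psi|)$. The terms $N(X,X,X_1)$ and $\epsilon\langle\theta\partial_xw_0\rangle$ are $O(A\|Z_o\|)$. Hence the remainder in Eq. (14) is $O(\bar UA+|c|A^2+|\psi|)$.

We turn to the concentration. Number the waves of the sequence by $n$. By Eq. (13) their stream functions divided by $\delta$, denoted $\Psi_n$, converge to (4) in $H^2$ and thus uniformly. Also $T_n\to-z$ in $H^1$. Let $S$ be a weak $H^1$ limit of $S_n$. Since $L/\delta\to0$, Eq. (12) gives $\mathbf V\cdot\nabla S=0$.

The analytic function $\Psi$ has finitely many critical values. Remove these levels and the levels of the plates. What remains has full measure and consists of annuli filled with periodic streamlines. On each annulus $S=F(\Psi)$.

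To find $F$, choose a smooth $G$ whose derivative has compact support in the range of $\Psi$ on one annulus. Put $\chi_n=G(\Psi_n)$ there and continue it by constants on both sides. This is possible for large $n$ by uniform convergence. The advective term in Eq. (12) then vanishes *exactly*, because $\mathbf V_n\cdot\nabla\chi_n=0$. We cancel $L$ and use the strong $H^1$ convergence of $\chi_n$ to obtain $\langle\nabla(S-z)\cdot\nabla\chi\rangle=0$. The area element is $dh\,dt$ and $G'$ is arbitrary, so

$$
F'(h)=\frac{\oint\Psi_z\,dt}{\oint|\mathbf V|^2dt}.\tag{15}
$$

The numerator is the horizontal displacement of a particle. It equals $\pm\Gamma$ on open streamlines and zero on closed ones. Since $\partial_xS=-F'w$, we find

$$
-\langle w\,\partial_xS\rangle=\langle F'w^2\rangle=J,\qquad|J|\le A.\tag{16}
$$

Substitution into Eq. (14) proves Eq. (6). Equation (15) fixes $S$ uniquely, and its derivation used only $\Psi_n\to\Psi$, $\theta_n\to0$ and $L/\delta\to0$. As it applies to every such sequence, $J$ is continuous for $A>0$ and the convergence is uniform on compact sets of parameters.

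For the converse we use the continuation theorem [12]. It states that a compact continuous map of a closed bounded convex subset of a Banach space into itself, depending on $\xi\in[0,1]$, has a connected set of fixed points joining $\xi=0$ to $\xi=1$. Parametrize the quadrilateral by $(\xi,\eta)\in[0,1]^2$, with $D<0$ at $\eta=0$ and $D>0$ at $\eta=1$. For $\|Z\|\le\delta^{3/2}$ and $|\epsilon|\le\delta^{2/3}$, take $X=\delta AX_0+Z$ with phase velocity $\delta c$, and solve Eq. (12). Define $(\tilde Z,\tilde\epsilon,\tilde\eta)$ by

$$
Q(\tilde Z,\cdot)=\mathcal R\ \text{ on }H_\perp,\qquad
\tilde\epsilon=\epsilon-\frac{\mathcal R(X_0)}{\delta A\langle\theta_0w_0\rangle},\qquad
\tilde\eta=\Pi\left[\eta-\frac{\mathcal R(X_1)}{\delta^2A(X_1,X_1)}\right],
$$

where $\Pi$ gives the nearest point of $[0,1]$. Then $\|\tilde Z\|=O(\delta^{5/3})$ and $\tilde\epsilon=O(\delta)$, so the set is mapped into itself. The map is compact, because $\mathcal R$ depends continuously on $X\in L^4$ and $S\in L^2$, and both are bounded in $H^1$. The last fraction equals $D+o(1)$ uniformly. A fixed point therefore has $0<\eta<1$, and so it solves Eq. (11) for all $Y$. This completes the proof of (i).

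The classification follows from the geometry of the flow (4). A level $\Psi=h$ is the curve

$$
\cos kx=\rho(z)\equiv\frac{k[h-P(z)]}{AW(z)}.
$$

Its streamlines correspond to the maximal intervals $(z_1,z_2)$ on which $|\rho|<1$. They are closed if $\rho(z_1)=\rho(z_2)$. They run downstream if $\rho$ passes from $1$ to $-1$, and upstream in the opposite case. Let $q_+$ and $q_-$ be the total fluxes along the two kinds of open streamlines. Let $m$ be the maximum of $P-AW/k$ on $[0,1/2]$, attained at $z_m$. By Eq. (7), $m$ has the sign of $c_*-c$, and $2m\le c_*-c$ when $m>0$. We claim that

$$
q_+-q_-=\bar U-c,\qquad q_+\le\max(c_*-c,\,0).\tag{17}
$$

The first relation is the total flux in the moving frame. For the second, note that $P$ increases on at most one interval, which is centered at $z=0$. A downstream streamline requires $P-h$ to change sign from minus to plus, so each level has at most one of them. If $h\ge0$, this sign change occurs at $z\ge0$. Then $z_2>0$ and $h=P(z_2)-AW(z_2)/k\le m$. Negative $h$ follow from the symmetry $(x,z,\Psi)\to(x+\pi/k,-z,-\Psi)$. Hence $|h|\le m$, which proves the claim. The downstream current thus disappears at $c=c_*$, by a separatrix reconnection of the kind known for waves in jets [13].

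Let $c<c_*$. Since $P$ is concave for $z\ge0$, it is positive on $(0,z_m]$. Suppose that an upstream streamline with $h\ge0$ crosses the midplane. Then $P(z_1)>0$ with $z_1<0$, which forces $z_1<-z_m$. This is impossible, because $\rho(-z_m)>1$. By symmetry, no upstream streamline crosses the midplane. For small $|h|$ we have $\rho<1$ on $[0,z_m]$ and $\rho(z_m)<-1$, while $\rho>-1$ on $[-z_m,0]$ and $\rho(-z_m)>1$. So a band of downstream streamlines does cross it.

Let $c>c_*$. There are now no downstream streamlines. For $|h|<|m|$ we have $\rho>-1$ at $z\ge0$ and $\rho<1$ at $z\le0$, so a band of upstream streamlines crosses the midplane.

In both cases $\partial_xS=-F'AW(0)\sin kx$ at $z=0$, where $F'$ has a single sign and does not vanish identically. There are no jumps across separatrices, since $S\in H^1$. The profile is therefore even about the roll centers and monotonic between them. Its first harmonic is a positive multiple of $\cos kx$ for $c<c_*$ and a negative multiple for $c>c_*$. The midplane profiles of the exact waves converge to it in $L^2$ by compactness of the trace. This proves (ii).

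If $c\ge c_*$, Eq. (17) gives $q_+=0$ and $q_-=c-\bar U>0$, so $J<0$. Equation (6) then requires $c>v$, which establishes the forbidden band. If $c<v$, then $(v-c)A^2=c_0^2J<c_0^2q_+$, which gives Eq. (8). For $Pr>Pr_*$ and $A\ge A_\dagger$ we have $c_*\le v$. The dividing value $c=c_*$ is then forbidden, and Eq. (8) gives $A<c_0$ whenever $c<c_*$. This proves (iii), apart from sharpness.

For sharpness and for (iv) we need the relation

$$
J=\bar U-c+o(\bar U+|c|)\qquad\text{as }(\bar U+|c|)/A\to0.\tag{18}
$$

Since $J$ is homogeneous of degree one, set $A=1$ and $\nu=\bar U+|c|$. An open streamline has $h=P(z)$ somewhere in its interval. Thus $h=O(\nu)$, there are at most three such streamlines per level, and $\rho\to0$ uniformly away from the plates. Each interval either shrinks to a plate or expands to the whole layer. The levels of the first kind lie within $o(\nu)$ of $P(\pm1/2)$, so they carry the flux $o(\nu)$.

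For the second kind, $\oint w^2dt=\oint w\,dz$ tends to the positive value $2\int W\,dz$ per wavelength. The horizontal part is

$$
\oint\Psi_z^2\,dt=\oint\Psi_z\,dx=\left|\iint\Psi_{zz}\,dx\,dz-c\Gamma\right|,
$$

where the double integral covers the region below the streamline. This region tends in measure to a union of vertical strips of full height. The integral over such a strip tends to zero, because $W'(\pm1/2)=0$. Hence $\kappa\to1$ uniformly, and Eq. (18) follows from Eq. (17).

For a weak through-flow the dispersion law becomes elementary. Let $\bar U/c_0\to0$ at fixed $A\ne c_0$, with $c=O(\bar U)$. Then $D/\bar U$ tends to a linear function of $c/\bar U$, which changes sign at

$$
c=\bar U\,\frac{bA^2-c_0^2}{A^2-c_0^2}.\tag{19}
$$

By (i) these waves exist. For $b>1$ they are FDTW at $A^2<c_0^2/b$, UTW at $c_0^2/b<A^2<c_0^2$, and DTW at $A>c_0$. In particular, the bound $c_0$ cannot be lowered.

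At arbitrary $\bar U$, Eq. (16) confines all zeros of $D$ to $|c-v|\le c_0^2/A$. The signs of $D$ on the two sides of this strip are opposite, so (i) gives waves at every amplitude. As $A\to\infty$ we have $c\to v$, and Eq. (18) yields Eq. (9). Since $c_*\to\bar U$, the type of the wave is determined by the sign of $b-1$. This proves (iv).

The mechanism of this selection is simple. Rolls that drift faster than the mean flow must pass fluid upstream between them, and slower rolls must pass it downstream. The direction of this current fixes the concentration contrast, whose buoyancy pushes $c$ further away from $\bar U$.

The scaling does not hide slow waves of larger amplitude near the threshold. If $A/c_0\to\infty$ with $\bar U$ comparable to $c_0$, Eq. (14) with its improved remainder gives $c/\bar U\to b$. For $Pr>Pr_*$ such waves outrun the mean flow. By Eq. (13), the UTW and FDTW described by (iii) are confined to $\epsilon=O(|\psi|+L)$.

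We now prove the reversal. For $c\le0$ the function $P$ is increasing, so $F'\ge0$ and $0<J<\bar U-c$. As $A\to0$ the streamline through any interior point straightens, and $F'\to1/(\bar Uf-c)$. For $c<0$ this convergence is uniform, and

$$
D\to D_0(c)=c-v+c_0^2\left\langle\frac{w_0^2}{\bar Uf-c}\right\rangle.
$$

Up to and including $c=0$, Fatou's lemma gives $\liminf D\ge D_0$. The function $D_0$ increases from $-\infty$. It has a negative zero $c_U$, which is the linear UTW, exactly when (10) holds.

Take the rectangle $a\le A\le A_1$, $-C\le c\le c_1$, with $A_1^2>c_0^2\max(1,1/b)$. The bound $J<\bar U-c$ gives $D<0$ on its right edge for $c\le0$. For large $C$ we have $F'\le2/C$ on the bottom edge, so $D<0$ there too. For small $a$, the left edge has $D<0$ below a short segment around $c_U$, and $D>0$ above it up to $c=0$. By continuity the signs on both vertical edges persist up to some $c_1\in(0,\bar U)$. Statement (i) now gives a branch joining the short segment to the top edge, where the waves are FDTW.

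If $b<1$ and $\bar U/c_0$ is small, the side with $D>0$ can be prolonged. Homogeneity, continuity and the limits of small and large $A$ give $J\ge K^{-1}\min(A^2/\bar U,\bar U)$ at $c=0$. Hence $D>0$ along $c=0$ up to a small amplitude $A_2<c_0$ independent of $\bar U$. By Eq. (18), $D>0$ also on the segment $A=A_2$, $0\le c\le v$, and on the ray $c=v$, $A\ge A_2$. We keep the left and bottom parts of the side with $D<0$ and apply (i). The branch now ends on the right edge, and $A_1$ may be arbitrarily large. This completes (v).

These results may be compared with Ref. [4], where $Pr=10$, $L=0.01$, $\psi=-0.1$ and $\bar U=0.8$. The comparison is an extrapolation, since the proofs give no explicit range of validity. Equation (3) yields $c_0\approx1.96$ and $v\approx1.03$, against $2.07$ from the linear theory [2] and the measured drift $0.99$. Taking the through-flow as 15–20% of the peak vertical velocity gives $A\approx1.8$–$2.4$, and the forbidden band is approximately $0.81\le c\le1.03$. The reported phase velocities, $0.43$ for FDTW and $1.20$ for DTW, lie on its two sides. The smooth reversal and the subsequent jump agree with (v) and (iii). At $c=0.43$, however, Eq. (8) allows only $A\lesssim1.6$. This suggests that the FDTW of that simulation have no steady counterpart of the same amplitude in a periodic channel, in line with the size effect proposed there.

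Finally we consider stability. *If $|\psi|=o(LA^2)$ in unscaled variables, then close to the limit every wave is linearly stable.* By this we mean that, for two-dimensional $\Gamma$-periodic perturbations preserving the flux and the amount of solute, the only growth exponent with $\mathrm{Re}\,\Lambda\ge0$ is the simple zero due to translation. The proof adapts the classical calculation for pure fluid rolls [14].

Write an eigenmode as $\beta\,\partial_x(X,S)/A+(X',s)$, where $X'=\alpha X_0+Z'$ and $Z'\in H_\perp$. The translation mode solves the linearized steady equations. Hence $(X',s)$ solves the linearized Eqs. (11) and (12) with the time derivative $\Lambda(X',s)+\zeta\,\partial_x(X,S)/A$ restored, where $\zeta=\Lambda\beta$.

For $\mathrm{Re}\,\Lambda\ge0$, testing the concentration equation with $s$ gives $L\|s\|\le K(\|X'\|+|\zeta|/A)$. The solutal force is therefore $o(A^2\|X'\|+A|\zeta|)$. Testing with $Z'$ gives $\|Z'\|=O(A|\alpha|+A|\zeta|)$. Equations (13) and (14) show that $\epsilon$ and $c-v$ are $O(A^2)$, so testing with $X_1$ gives $\zeta=O(A^2\alpha)$.

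If $\alpha=0$, the mode is a pure translation. Otherwise set $\alpha=1$. The test with $X_0$ gives $\Lambda=O(A^2)$. Define $Z_1,Z_2\in H_\perp$ by $Q(Z_1,\cdot)=-B(X_0,\cdot)$ and $Q(Z_2,\cdot)=-N(X_0,X_0,\cdot)$ on $H_\perp$. Then

$$
Z=A(\bar UZ_1+AZ_2)+O(A^3),\qquad Z'=\bar UZ_1+2AZ_2+O(A^2).
$$

Here $Z_1$ contains only the first harmonic, and $Z_2$ only the zeroth and second. The $X_0$ components of the steady and linearized equations become

$$
\begin{aligned}
0&=\epsilon\langle\theta_0w_0\rangle-\bar U^2B(Z_1,X_0)-gA^2+o(A^2),\\
\Lambda(X_0,X_0)&=\epsilon\langle\theta_0w_0\rangle-\bar U^2B(Z_1,X_0)-3gA^2+o(A^2).
\end{aligned}
$$

The coefficient $g=Q(Z_2,Z_2)$ is positive because $W\Theta$ is not constant. Subtraction gives $\mathrm{Re}\,\Lambda<0$, a contradiction. The same argument with $\Lambda=0$ and $\zeta\neq0$ excludes a generalized eigenvector.

In this regime the limiting $c_0$ is zero, and (i) provides waves with $c=v$ at every ratio $A/\bar U$. By (ii) they are FDTW at all such ratios if $Pr<Pr_*$, and at $A<A_\dagger$ if $Pr>Pr_*$. Thus stable steady FDTW exist without any lateral boundary. Stability at $A$ comparable to $c_0$ is not settled here, and our estimates are not uniform in $\Gamma$. The repeated collapses and the wavenumber selection observed in the open channel [4] also lie outside the present theory.

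---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] Ch. Jung, M. Lücke, and P. Büchel, Phys. Rev. E **54**, 1510 (1996).

[3] P. Büchel and M. Lücke, Phys. Rev. E **61**, 3793 (2000).

[4] G.-D. Li, A. Ogawa, Y. Harada, and M. I. Tribelsky, arXiv:nlin/0101044 (2001).

[5] D. Jung and M. Lücke, Europhys. Lett. **80**, 14002 (2007); J. Hu, D. Henry, X.-Y. Yin, and H. BenHadid, J. Fluid Mech. **713**, 216 (2012).

[6] D. Bensimon, A. Pumir, and B. I. Shraiman, J. Phys. France **50**, 3089 (1989).

[7] W. Barten, M. Lücke, M. Kamps, and R. Schmitz, Phys. Rev. E **51**, 5636 (1995); St. Hollinger, P. Büchel, and M. Lücke, Phys. Rev. Lett. **78**, 235 (1997); St. Hollinger, M. Lücke, and H. W. Müller, Phys. Rev. E **57**, 4250 (1998).

[8] G. K. Batchelor, J. Fluid Mech. **1**, 177 (1956); P. B. Rhines and W. R. Young, J. Fluid Mech. **133**, 133 (1983).

[9] S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Oxford, 1961); V. I. Yudovich, J. Appl. Math. Mech. **30**, 1193 (1966); P. H. Rabinowitz, Arch. Ration. Mech. Anal. **29**, 32 (1968).

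[10] H. W. Müller, M. Lücke, and M. Kamps, Phys. Rev. A **45**, 3714 (1992).

[11] By continuity it suffices to take $k=k_c$. In this note $|\cdot|$ applied to a function is its $L^2(-\frac12,\frac12)$ norm.

To estimate $I_1$, expand $W=\sum W_ne_n$, where $e_n=\sqrt2\cos n\pi z$ with $n$ odd, and put $q_n=k^2+n^2\pi^2$. Equation (2) gives $\Theta_n=W_n/q_n$ and $\sum(q_n^2-R_0k^2/q_n)W_n^2=0$. The first coefficient exceeds $-465$ and the others exceed $9500$, so $\sum_{n\ge3}W_n^2<0.05W_1^2$. Thus $|\Theta/\Theta_1-e_1|<0.045$. Since $-1\le f-1\le1/2$ and $\int(f-1)e_1^2dz=3/\pi^2$, we get $I_1>0.2R_0k^2\Theta_1^2>8|W|^2$.

To estimate $I_0$, rescale $W$, which does not change $b$, so that $W=p+y$ with $p\propto(1-4z^2)^2$, $|p|=1$ and $\int y\,dz=0$. Then $|p'|^2=12$ and $|p''|^2=504$. The identity above implies

$$
E(W)\equiv|W''|^2+2k^2|W'|^2-753|W|^2\le0.
$$

Expand $y=\sum_{n\ge1}y_n\sqrt2\cos2\pi nz$. The condition $y(1/2)=0$ and the Cauchy inequality give $y_1^2\le(\pi^4/90-1)\sum_{n\ge2}n^4y_n^2$. Hence $|y|\le|y''|/100$ and $|y'|\le|y''|/10.8$. The polynomial $p''''-2k^2p''-753p$, less its mean, has norm below 97, and $E(p)>-16$. Therefore $0.92|y''|^2-1.94|y''|-16\le0$. It follows that $|y''|<5.4$, $|y'|<0.5$ and $|y|<0.054$.

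For $p$ alone $I_0=4k^2/11-6\approx-2.47$. Also $|(f-1)p'|^2=12/11$ and $|[k^2(f-1)-6]p|<3$. The terms linear in $y$ change $I_0$ by at most 1.37, and the quadratic ones by at most 0.30. Thus $-4.2<I_0<-0.7$, while $|W|^2>0.89$. This gives $0<Pr_*<0.6$. It also gives $b>0$, because $M\ge q_1|W|^2>17$. Finally, $b<3/2$ because $f\le3/2$.

[12] J. Leray and J. Schauder, Ann. Sci. École Norm. Sup. **51**, 45 (1934); F. E. Browder, Summa Brasil. Math. **4**, 183 (1960).

[13] D. del-Castillo-Negrete and P. J. Morrison, Phys. Fluids A **5**, 948 (1993).

[14] A. Schlüter, D. Lortz, and F. Busse, J. Fluid Mech. **23**, 129 (1965).
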